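\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\HG}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\parti}{\mathcal P}
\newcommand{\MN}{\mathcal M^N}
\newcommand{\LN}{\mathcal L^N}

\title[Existence and monotonicity for spectral partitions]{Sharp existence and monotonicity results for spectral partitions of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
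We optimise the $p$-mean of the Dirichlet or natural spectral gaps of the clusters over the rigid $k$-partitions of a compact metric graph. Minimisers exist for all graphs and all $k$ if and only if $p>-1/2$, and maximisers if and only if $p=-\infty$. The existence statements also cover loose partitions and all higher eigenvalues. In [Kennedy \emph{et al}, Calc.\ Var.\ \textbf{60} (2021), 61] minimisers were obtained for $p>0$, and natural maximisers only for large $k$. It was conjectured there that every graph can be cut in two without lowering its spectral gap. We show that this holds for all graphs of first Betti number $\beta$ precisely when $\beta\le2$. More generally, the natural max-min energy does not decrease from $k$ to $k+1$ clusters, on all graphs of Betti number $\beta$, precisely when $\beta<3k$. It can never drop by a factor of $3$.
\end{abstract}

\maketitle
\tableofcontents

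\section{Introduction}

When a graph is to be divided optimally into $k$ pieces, can it pay to let some of the pieces shrink to nothing? If so, an optimal division need not exist. This article determines when that happens for the usual spectral energies, and how the optimal energy responds when one more piece is requested.

Spectral minimal partitions of domains were studied in \cite{CTV,HHT}; see \cite{RTT} for higher eigenvalues. On metric graphs, partition energies appeared in \cite{BBRS}, and a general existence theory was built by Kennedy, Kurasov, L\'ena and Mugnolo \cite{KKLM}. Their abstract theorem \cite[Theorem~3.13]{KKLM} deals with vanishing clusters by assuming one of two things: either the energy blows up when a cluster vanishes, or every partition can be given one more cluster at no cost. The first assumption yields minimisers of the $p$-mean $\Lambda_p$ of the spectral gaps of the clusters for $p\in(0,\infty]$ \cite[Theorem~4.7]{KKLM}. The second is used to maximise the smallest gap. For natural vertex conditions, the existence of a maximising $k$-partition and the monotonicity in $k$ of the optimal value $\MN_k$ were obtained only for $k\ge k_0$, where $k_0$ depends on the edge lengths and is at least the number of edges \cite[Theorem~6.4]{KKLM}. This restriction would disappear if, as proposed in \cite[Conjecture~4.12]{KKLM}, every graph $\G$ had a rigid $2$-partition $\{\G_1,\G_2\}$ with
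\begin{equation}\label{eq:conj}
\min\{\mu_2(\G_1),\mu_2(\G_2)\}\ge\mu_2(\G).
\end{equation}

Later work has treated estimates and asymptotics \cite{HKMP21}, interlacing \cite{HK}, Neumann domains \cite{BH}, and existence on unbounded metric graphs \cite{HKS} and on combinatorial graphs \cite{HKMP26}. To our knowledge, the above ranges of $p$ and $k$ have not been extended, and \eqref{eq:conj} has remained open.

After recalling the setting in Section~\ref{sec:setting}, we show in Section~\ref{sec:degenerate} that a vanished cluster can always be restored in its own place, merely by shortening a pendant edge of another cluster. This replaces both assumptions of the abstract theorem. In Section~\ref{sec:existence} we deduce that, for every $k$, for both vertex conditions and for eigenvalues of any index,
\begin{center}
$\Lambda_p$ has a minimiser if $p>-1/2$, and a maximiser if $p=-\infty$
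\end{center}
(Theorem~\ref{thm:existence}). Neither range can be enlarged (Theorem~\ref{thm:sharp}).

In Section~\ref{sec:two} we disprove \eqref{eq:conj}. The simplest of our counterexamples is the complete graph on four vertices with two disjoint edges of length $2\arctan\frac12$ and four edges of length $3\pi/4$. In Section~\ref{sec:k} we find the exact threshold for monotonicity: the inequality $\MN_{k+1}\ge\MN_k$ holds on all graphs of Betti number $\beta$ if and only if $\beta<3k$ (Theorem~\ref{thm:mono}). We also show that \eqref{eq:conj} becomes true for all graphs if its right-hand side is divided by $3$.

Results of \cite{KKLM} are quoted with the numbering of the arXiv version. The main symbols are as follows.

\begin{center}
\begin{tabular}{c|l|l}
Symbol & Meaning & See\\ \hline
$\mathfrak P_k$, $\mathfrak R_k$ & loose and rigid $k$-partitions & Sec.~\ref{sec:partitions}\\
$\sigma$, $\Lambda_p$ & cluster eigenvalue, partition energy & Sec.~\ref{sec:energies}\\
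$\MN_k$, $\LN_k$ & natural max-min and min-max energies & Eq.~\eqref{eq:ML}\\
$\Theta$, $\sigma_i(t)$ & segment lengths and eigenvalues in a cut pattern & Sec.~\ref{sec:patterns}\\
$q_\HG$, $\K_m$ & shifted quadratic form, the counterexamples & Sec.~\ref{sec:two}
\end{tabular}
\end{center}

\section{Graphs, partitions and energies}\label{sec:setting}

\subsection{Basic definitions}

A \emph{graph} is a metric graph with finitely many edges, each of finite length. It is connected unless stated otherwise. Loops and parallel edges are allowed, and vertices of degree two may be inserted or suppressed. A \emph{leaf} is a vertex of degree one, and an edge ending in a leaf is \emph{pendant}. We write $|\HG|$ for the total length of $\HG$ and $\beta(\HG)$ for its first Betti number. All functions are real-valued.

Let $0=\mu_1(\HG)\le\mu_2(\HG)\le\dots$ be the eigenvalues of the form $\int_\HG|f'|^2$ on $H^1(\HG)$. They correspond to \emph{natural}, that is, continuity and Kirchhoff, vertex conditions. If the functions are required to vanish on a given non-empty set of vertices, we denote the eigenvalues by $\lambda_1(\HG)\le\lambda_2(\HG)\le\dots$. Nicaise \cite[Th\'eor\`eme~3.1]{Nic} proved that
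\begin{equation}\label{eq:nicaise}
\mu_2(\HG)\ge\frac{\pi^2}{|\HG|^2},\qquad \lambda_1(\HG)\ge\frac{\pi^2}{4|\HG|^2}.
\end{equation}
We also use three surgery principles from \cite[Section~3]{BKKM}.

\begin{lemma}\label{lem:surgery}
\begin{enumerate}
\item If $\HG'$ arises from a possibly disconnected graph $\HG$ by gluing two points, then $\mu_j(\HG)\le\mu_j(\HG')\le\mu_{j+1}(\HG)$ for all $j$.
\item Attaching a graph to $\HG$ at a single point does not increase $\mu_2$.
\item Replacing two pendant edges at the same vertex by one pendant edge of the same total length does not increase $\mu_2$.
\end{enumerate}
\end{lemma}

\subsection{Graph partitions}\label{sec:partitions}

We follow \cite[Section~2]{KKLM}, and all our partitions are exhaustive. To \emph{cut} a graph $\G$, choose finitely many \emph{cut points} $x$, regard them as vertices, and split the edge ends at each $x$ into $n_x\ge2$ non-empty classes. Each class becomes a vertex, called an \emph{image} of $x$. If the result has exactly $k$ components, then these \emph{clusters} form a (loose) \emph{$k$-partition} $\parti=\{\G_1,\dots,\G_k\}$. The \emph{support} of a cluster is the closed subset of $\G$ from which it arises.

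The partition is \emph{rigid} if every cut point lies in at least two supports. It is \emph{faithful} if no cluster contains two images of the same point. We write $\mathfrak P_k$ and $\mathfrak R_k$ for the sets of loose and rigid $k$-partitions. Faithful partitions are rigid, and any partition becomes faithful if, within each cluster, the images of each point are glued back together.

The \emph{rank} of the cut is $r=\sum_x(n_x-1)$, as in \cite{HK}. At least $k-1$ gluings are needed to connect the clusters, and the cut raises the Euler characteristic by $r$. Hence
\begin{equation}\label{eq:rank}
0\le\sum_{i=1}^k\beta(\G_i)=\beta(\G)+k-1-r\le\beta(\G).
\end{equation}

\subsection{Partition energies}\label{sec:energies}

Fix $j\ge1$. In the \emph{natural case} put $\sigma(\G_i)=\mu_{j+1}(\G_i)$. In the \emph{Dirichlet case}, where $k\ge2$, put $\sigma(\G_i)=\lambda_j(\G_i)$, with Dirichlet conditions at all images of cut points. For real $p\ne0$ set
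\[
\Lambda_p(\parti)=\Big(\frac1k\sum_{i=1}^k\sigma(\G_i)^p\Big)^{1/p}.
\]
Let $\Lambda_{-\infty}$, $\Lambda_0$ and $\Lambda_\infty$ be the minimum, the geometric mean and the maximum of the $\sigma(\G_i)$. The energies of \cite{KKLM} are those with $j=1$ and either $p\in(0,\infty]$ or $p=-\infty$. Finally, let
\begin{equation}\label{eq:ML}
\MN_k(\G)=\sup_{\parti\in\mathfrak R_k}\min_i\mu_2(\G_i),\qquad
\LN_k(\G)=\inf_{\parti\in\mathfrak R_k}\max_i\mu_2(\G_i).
\end{equation}
Both equal $\mu_2(\G)$ when $k=1$. By Lemma~\ref{lem:surgery}(1), making a partition faithful does not lower any $\mu_2(\G_i)$. Thus $\MN_k$ is also the supremum over loose, or over faithful, partitions \cite[Lemma~6.2]{KKLM}.

\section{Degenerate partitions}\label{sec:degenerate}

In this section we fix a graph $\G$, a vertex set for it, and $k\ge2$.

\subsection{Cut patterns}\label{sec:patterns}

We use a concrete version of the primitive partitions of \cite[Section~3.1]{KKLM}. The \emph{cut pattern} of a $k$-partition records how each vertex of $\G$ is cut, and the number $n_e$ of cut points in the interior of each edge $e$. By \eqref{eq:rank} there are finitely many patterns.

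The edge $e$ is divided into $n_e+1$ \emph{segments}. The pattern determines how the segments form clusters, and whether the partition is rigid. The partitions with a given pattern are parametrised by the vector $t=(t_s)$ of segment lengths, which ranges over
\[
\Theta=\Big\{t:\ t_s>0\text{ for all }s,\quad \sum_{s\subset e}t_s=|e|\text{ for all }e\Big\}.
\]
Only the segments on edges with $n_e\ge1$ have variable length. Each of them has a \emph{free end}: an end at an interior cut point of its edge, which is a leaf of its cluster.

For $t$ in the compact closure $\overline\Theta$, let $\G_i(t)$ be the $i$-th cluster with segment lengths $t_s$, the segments of length zero being collapsed. In the Dirichlet case, a vertex of $\G_i(t)$ receives a Dirichlet condition if any point collapsed onto it had one. Let $\sigma_i(t)$ be the resulting eigenvalue, with $\sigma_i(t)=\infty$ if $|\G_i(t)|=0$. We call $t$ \emph{degenerate} if $|\G_i(t)|=0$ for some $i$.

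The next lemma is essentially known; compare \cite[Section~3.2]{KKLM} and, for shrinking edges in general, \cite{BLS}. Its proof is short because only pendant edges vary.

\begin{lemma}\label{lem:pattern}
For each cut pattern the following hold.
\begin{enumerate}
\item There are $c,C>0$ such that $c\le\sigma_i(t)|\G_i(t)|^2\le C$ whenever $|\G_i(t)|>0$.
\item Let $t,t'\in\overline\Theta$ and $0<\rho\le1$. If $\rho t_s\le t_s'\le t_s$ for all segments $s$ of the $i$-th cluster, then $\sigma_i(t)\le\sigma_i(t')\le\rho^{-2}\sigma_i(t)$.
\item Each $\sigma_i:\overline\Theta\to(0,\infty]$ is continuous.
\item If $t\in\overline\Theta$ is not degenerate, then the $\G_i(t)$ form a $k$-partition of $\G$ with eigenvalues $\sigma_i(t)$. It is rigid if the pattern is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lower bound follows from \eqref{eq:nicaise}. If the pattern has $N$ segments, then $\G_i(t)$ contains one of length at least $|\G_i(t)|/N$. Test functions supported in it give the upper bound with $C=\pi^2(j+1)^2N^2$.

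(2) Extend a function on $\G_i(t')$ by constants beyond the free ends; in the Dirichlet case these constants are zero. This does not increase the Rayleigh quotient, so the min-max principle gives the first inequality. For the second, transplant functions from $\G_i(t)$ to $\G_i(t')$ by rescaling each segment linearly. This multiplies the Rayleigh quotient by at most $\rho^{-2}$.

(3) Let $t^n\to t$. If $|\G_i(t)|=0$, use (1). Otherwise rescale the segments with $t_s>0$ to their limiting lengths, which changes the eigenvalues by factors tending to $1$. We are left with the fixed graph $\G_i(t)$ carrying additional pendant edges whose lengths tend to zero. Extension by constants gives $\limsup\sigma_i(t^n)\le\sigma_i(t)$.

Conversely, take the first $j+1$ orthonormal eigenfunctions in the natural case, and the first $j$ in the Dirichlet case. They are bounded in $H^1$. Hence they are uniformly bounded, and their oscillation on the short edges tends to zero. Along subsequences, their restrictions to $\G_i(t)$ therefore converge, uniformly and weakly in $H^1$, to an orthonormal family satisfying the limiting Dirichlet conditions, if any. Weak lower semicontinuity and the min-max principle give $\sigma_i(t)\le\liminf\sigma_i(t^n)$.

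(4) A segment with two free ends is a whole cluster, so it has positive length. A segment of length zero is thus the first or last one on its edge $e$. It is attached to an image of a vertex $v$ of $\G$, and this image is still incident with a segment of positive length. The next segment on $e$ has positive length, since it is either a whole cluster or the only other segment of $e$.

The collapse therefore replaces a cut of $e$ near $v$ by the detachment of $e$ from $v$. This again gives a cut of $\G$ with $k$ components. The point $v$ is a cut point, and in the Dirichlet case all its images carry Dirichlet conditions, as required. If the original cut point lay in two supports, then so does $v$. Cut vertices of $\G$ lying in two supports also continue to do so. Hence rigidity is preserved.
\end{proof}

\subsection{Restoring vanished clusters}

The following observation drives the existence theory.

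\begin{lemma}\label{lem:restore}
Let $t\in\overline\Theta$ be degenerate and let $Z=\{i:|\G_i(t)|=0\}$. There are $C'>0$ and, for all small $\varepsilon>0$, non-degenerate points $t^\varepsilon\in\overline\Theta$ such that
\begin{equation}\label{eq:restore}
\begin{aligned}
c\,\varepsilon^{-2}&\le\sigma_i(t^\varepsilon)\le C\varepsilon^{-2} &&\text{for } i\in Z,\\
\sigma_i(t)&\le\sigma_i(t^\varepsilon)\le(1+C'\varepsilon)\,\sigma_i(t) &&\text{for } i\notin Z.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For each $i\in Z$ choose a segment $s_i$ of the $i$-th cluster. It has length zero, so the edge of $\G$ containing it also contains a segment $s_i'$ of positive length. This segment belongs to a cluster whose index is not in $Z$. Define $t^\varepsilon$ by moving length $\varepsilon$ from $s_i'$ to $s_i$, for every $i\in Z$.

For small $\varepsilon$ we have $t^\varepsilon\in\overline\Theta$, and $|\G_i(t^\varepsilon)|=\varepsilon$ for $i\in Z$. The other clusters change only in that some segments of positive length are shortened by at most $k\varepsilon$. Now apply parts (1) and (2) of Lemma~\ref{lem:pattern}.
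\end{proof}

\section{Existence of spectral minimal and maximal partitions}\label{sec:existence}

\subsection{The existence theorem}

\begin{theorem}\label{thm:existence}
Let $\G$ be any graph, let $k\ge2$ and $j\ge1$, and consider either the natural or the Dirichlet case. Let $A=\mathfrak P_k$ or $A=\mathfrak R_k$.
\begin{enumerate}
\item For every $p\in(-\frac12,\infty]$, the energy $\Lambda_p$ attains its infimum on $A$.
\item The energy $\Lambda_{-\infty}$ attains its supremum on $A$.
\end{enumerate}
In particular, $\MN_k(\G)$ is attained by a rigid $k$-partition for every $k\ge1$.
\end{theorem}

\begin{proof}
The set $A$ consists of all partitions having one of finitely many cut patterns. By Lemma~\ref{lem:pattern}(4), it suffices to show for each pattern that the extremum over $\overline\Theta$ is attained at a non-degenerate point.

(1) Let $p\ge0$. The $\sigma_i$ are continuous and bounded below by $c/|\G|^2$. Hence $\Lambda_p:\overline\Theta\to(0,\infty]$ is continuous, and it is infinite exactly at the degenerate points. Its minimum is thus attained at a non-degenerate point.

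Let $-\frac12<p<0$. We have to maximise $F=\sum_i\sigma_i^p$, where $\infty^p=0$. This function is continuous on $\overline\Theta$, so it has a maximum point $t$. If $t$ were degenerate, then \eqref{eq:restore} would give
\[
F(t^\varepsilon)\ge(1+C'\varepsilon)^pF(t)+C^p\varepsilon^{2|p|}>F(t)
\]
for small $\varepsilon$, because $2|p|<1$. This is a contradiction.

(2) The function $\min_i\sigma_i$ is finite and continuous on $\overline\Theta$. Let $t$ be a maximum point. If $t$ is degenerate, then \eqref{eq:restore} shows that $\min_i\sigma_i(t^\varepsilon)\ge\min_i\sigma_i(t)$ for small $\varepsilon$. So $t^\varepsilon$ is a non-degenerate maximum point.
\end{proof}

\begin{remark}
For $j=1$, the cases proved in \cite{KKLM} are (1) with $p>0$, and (2) for rigid partitions in the Dirichlet case, or in the natural case with $k\ge k_0$. Higher eigenvalues, loose maximisers and negative exponents were left open in the introduction and Remark~6.6 of that paper. Our proof applies to any non-empty union $A$ of cut patterns, and then gives an optimal $k$-partition in the closure of $A$.
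\end{remark}

\subsection{Sharpness of the range of exponents}

\begin{theorem}\label{thm:sharp}
Let $j=1$, and consider either the natural or the Dirichlet case.
\begin{enumerate}
\item For every $p\in[-\infty,-\frac12]$ there are a graph and an integer $k\ge2$ for which $\Lambda_p$ has no minimiser in $\mathfrak R_k$.
\item For every $k\ge2$ there is a graph on which no $\Lambda_p$ with $p>-\infty$ has a maximiser, either in $\mathfrak R_k$ or in $\mathfrak P_k$.
\end{enumerate}
\end{theorem}

Part (1) follows from the next two examples, and part (2) from the third.

\begin{example}
Divide the unit interval into $k\ge2$ intervals of lengths $\ell_i$. Then $\sigma(\G_i)=\pi^2/(w_i\ell_i)^2$, where $w_i=2$ for the two outer clusters in the Dirichlet case, and $w_i=1$ otherwise. For finite $p\le-\frac12$, minimising $\Lambda_p$ means maximising $\sum_i(w_i\ell_i)^{2|p|}$. The supremum is $\max_iw_i^{2|p|}$, and it is approached as an outer cluster fills the interval. It is not attained if $p<-\frac12$. Nor is it attained in the Dirichlet case if $p=-\frac12$ and $k\ge3$. For $p=-\infty$, the supremum of $\max_iw_i\ell_i$ is likewise not attained.
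\end{example}

\begin{example}
It remains to treat $p=-\frac12$ in the natural case. We take $k=2$. Put $W(\HG)=\pi/\sqrt{\mu_2(\HG)}$, so that $W(\HG)\le|\HG|$ by \eqref{eq:nicaise}. The problem is to maximise $W(\G_1)+W(\G_2)$.

Let $\mathcal S$ be a star with $n\ge2$ edges of length $1/n$. Form $\G$ by attaching to its centre the tail of a lasso, whose tail and loop both have length $1$. Form $\T_y$ by attaching a pendant edge of length $y$ instead. The function $g(\kappa)=\arctan(n\tan(\kappa/n))$ is increasing and strictly concave on $[0,n\pi/2)$, with $g(0)=0$. By matching cosines at the vertices, we see that $\sqrt{\mu_2(\T_y)}$, for $y>1/n$, and $\sqrt{\mu_2(\G)}$ are the respective roots of
\begin{equation}\label{eq:phase}
\kappa y+g(\kappa)=\pi\qquad\text{and}\qquad \kappa+\arctan\Big(2\tan\frac\kappa2\Big)+g(\kappa)=\pi
\end{equation}
in $(0,n\pi/2)$ and $(0,\pi)$. Indeed, eigenfunctions which are not symmetric on $\mathcal S$ have $\kappa\ge n\pi/2$, and those not symmetric on the loop have $\kappa\ge2\pi$.

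The first root decreases with $y$. By concavity, $W(\T_y)-y=g(\kappa)/\kappa$ is therefore strictly increasing for $y>1/n$. Next, $g(\kappa)\to\arctan\kappa$ as $n\to\infty$, and $\arctan(2\tan(\kappa/2))<\kappa$ on $(0,\pi)$. So \eqref{eq:phase} shows that $\lim_nW(\T_2)$ exceeds both $2$ and $\lim_nW(\G)$. Fix $n$ with
\begin{equation}\label{eq:n}
\max\{2,W(\G)\}+2/n<W(\T_2).
\end{equation}

If $\G_2$ is an arc of the loop of length $\varepsilon$ starting at the junction with the tail, then $\G_1=\T_{2-\varepsilon}$. These partitions are rigid, so the supremum is at least $W(\T_2)$. We check that every rigid $2$-partition gives less.

Suppose one cluster lies in $\mathcal S$. It has $W\le2/n$. By rigidity the other cluster is $\G$ with a pendant part removed, so it has $W\le W(\G)$ by Lemma~\ref{lem:surgery}(2). Now use \eqref{eq:n}.

Otherwise one cluster, say $\G_1$, consists of $\mathcal S$ and a part of the lasso of length $y\in(0,2)$. It is either $\T_y$, or it contains the tail and two pendant arcs of the loop. By Lemma~\ref{lem:surgery}(3),
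\[
W(\G_1)+W(\G_2)\le W(\T_y)+2-y.
\]
For $y>1/n$ this is less than $W(\T_2)$ by the strict monotonicity above. For $y\le1/n$ we have $W(\T_y)=2/n$, and \eqref{eq:n} applies again.
\end{example}

\begin{example}
Attach $2k$ pendant edges and one loop, all of length $1$, to a vertex $o$. Consider any $k$-partition. A pendant edge with an interior cut point contains a whole cluster avoiding $o$, so there are at most $k-1$ such edges. Hence some cluster contains two complete pendant edges. Testing with $\sin(\pi x/2)$ on each of them, where $x$ is the distance from $o$, shows that this cluster has $\sigma\le\pi^2/4$. It follows that
\[
\Lambda_p(\parti)<k^{-1/p}\,\frac{\pi^2}4\qquad\text{for }-\infty<p<0.
\]
Now cut $k-1$ consecutive arcs of length $\varepsilon$ off the loop, starting at $o$. This partition is rigid. Its large cluster is a star with $\sigma=\pi^2/4$, and its other eigenvalues tend to infinity as $\varepsilon\to0$. So $\Lambda_p$ tends to $k^{-1/p}\pi^2/4$ if $-\infty<p<0$, and to infinity if $p\ge0$. In neither case is the supremum attained.
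\end{example}

\section{Two-partitions which preserve the spectral gap}\label{sec:two}

From now on we consider only the natural case with $j=1$.

\begin{definition}
A graph is \emph{divisible} if it has a $2$-partition satisfying \eqref{eq:conj}.
\end{definition}

Such a partition can always be made faithful, and hence rigid. Thus \cite[Conjecture~4.12]{KKLM} asserts that all graphs are divisible.

\begin{theorem}\label{thm:divisible}
Every graph with $\beta\le2$ is divisible. For every $\beta\ge3$ there is a graph of Betti number $\beta$ which is not.
\end{theorem}

\subsection{Graphs with at most two independent cycles}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:divisible}]
If the removal of some point disconnects the graph, split it in two at that point and apply Lemma~\ref{lem:surgery}(2); this is \cite[Lemma~4.13]{KKLM}.

Otherwise there are no leaves. Unless the graph is a cycle, we may take all degrees to be at least three, and there are then at most $2\beta-2\le2$ vertices. The figure eight and the dumbbell have disconnecting points. So the graph consists of two vertices joined by two or three parallel edges. Cutting these edges at their midpoints gives two congruent stars. An eigenfunction for $\mu_2$ of one star extends by reflection to a function of mean zero on the whole graph, with the same Rayleigh quotient. This proves \eqref{eq:conj}.
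\end{proof}

\subsection{A family of graphs with a double spectral gap}

For $f\in H^1(\HG)$ write
\[
q_\HG(f)=\int_\HG\big(|f'|^2-f^2\big).
\]
Then $\mu_2(\HG)\ge1$ if and only if $q_\HG\ge0$ on the functions of mean zero. Equivalently, $q_\HG$ is not negative definite on any two-dimensional subspace.

If $-f''=f$ on an edge of length $\ell<\pi$, with end values $y$ and $z$, then
\begin{equation}\label{eq:edge}
q(f)=(y^2+z^2)\cot\ell-\frac{2yz}{\sin\ell}.
\end{equation}
If $\ell<\pi/2$, and $f$ has value $z$ at one end and zero derivative at the other, then $q(f)=-z^2\tan\ell$.

When the spectral gap is multiple, a partition satisfying \eqref{eq:conj} must be adapted to an eigenfunction, much as the Neumann domains of \cite{AB} are.

\begin{lemma}\label{lem:double}
Suppose $\mu_2(\G)=\mu_3(\G)=1$, and let $\{\G_1,\G_2\}$ satisfy \eqref{eq:conj}. Then there is an eigenfunction $\psi\ne0$ of $\G$ with eigenvalue $1$ whose restriction to each $\G_i$ satisfies the natural conditions at all vertices of $\G_i$.
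\end{lemma}

\begin{proof}
The eigenspace has dimension at least two, so it contains some $\psi\neq0$ with $\int_{\G_1}\psi=0$. Then also $\int_{\G_2}\psi=0$. The two numbers $q_{\G_i}(\psi)$ are thus non-negative, and their sum is $q_\G(\psi)=0$. So both vanish. Each restriction is therefore either zero or a minimiser of the Rayleigh quotient for $\mu_2(\G_i)$, and hence an eigenfunction.
\end{proof}

Let $\theta=\arctan\frac12$. For an integer $m\ge1$ and a small $\delta>0$, put
\[
\alpha=\arctan\Big(\frac{\tan\delta}m\Big),\qquad \gamma=\arctan(m\tan\delta),\qquad h=\theta-\alpha.
\]
An \emph{$m$-link} consists of $m$ parallel edges of length $2\delta$, with an \emph{outer edge} of length $h$ attached at each of their two common vertices. Its two leaves are its \emph{ends}. A $1$-link is simply an interval of length $2\theta$.

Consider the solutions of $-f''=f$ on a link with natural conditions at its two inner vertices. Parametrise the parallel edges by $x\in[-\delta,\delta]$, and the outer edges by the distance $\xi\in[0,h]$ from the inner vertex. There is an odd solution, equal to $\sin x$ on the parallel edges and to multiples of $\sin(\xi+\alpha)$ on the outer edges. Its derivative vanishes nowhere. There is also an even solution, given by $\cos x$ and multiples of $\cos(\xi+\gamma)$. Since $\cot(h+\alpha)=2$, integration by parts shows that the combination with end values $y,z$ satisfies
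\begin{equation}\label{eq:link}
q(f)=(y-z)^2-\tau_m(y+z)^2,\qquad \tau_m=\tfrac12\tan(h+\gamma).
\end{equation}
Here $\tau_1=\frac14$. As $\delta\to0$ we have $\tau_m\to\frac14$, and the total length of the link tends to $2\theta<\pi/2$. We fix $\delta$ so small that $h>0$, $0<\tau_m<\frac12$, and the total length is less than $\pi/2$.

\begin{definition}
The graph $\K_m$ has four distinguished vertices $v_1,\dots,v_4$ and six \emph{connections} between them: an $m$-link from $v_1$ to $v_2$, a $1$-link from $v_3$ to $v_4$, and four \emph{long edges} of length $3\pi/4$ joining each of $v_1,v_2$ to each of $v_3,v_4$. See Figure~\ref{fig:K}. Note that $\beta(\K_m)=m+2$.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[thick]
\coordinate (a) at (0,1); \coordinate (b) at (0,-1);
\coordinate (c) at (4.5,1); \coordinate (d) at (4.5,-1);
\coordinate (p) at (0,0.35); \coordinate (q) at (0,-0.35);
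\draw (a)--(b) (c)--(d) (a)--(c) (a)--(d) (b)--(c) (b)--(d);
\draw (p) to[bend left=70] (q); \draw (p) to[bend right=70] (q);
\foreach \x in {a,b,c,d,p,q} \fill (\x) circle (2pt);
\node[left] at (a) {$v_1$}; \node[left] at (b) {$v_2$};
\node[right] at (c) {$v_3$}; \node[right] at (d) {$v_4$};
\node[above] at (2.25,1) {$3\pi/4$}; \node[right] at (4.5,0) {$2\theta$};
\end{tikzpicture}
\caption{The graph $\K_3$. The diagonals do not meet.}\label{fig:K}
\end{figure}

\begin{lemma}\label{lem:spectrum}
We have $\mu_2(\K_m)=\mu_3(\K_m)=1$. The eigenspace consists of the functions $\psi_{a,b}$, with $a,b\in\mathbb R$, which solve $-f''=f$ on each connection and take the values $a,-a,b,-b$ at $v_1,v_2,v_3,v_4$.
\end{lemma}

\begin{proof}
The form $q$ is positive definite on the functions vanishing at $v_1,\dots,v_4$. On the long edges this holds because $3\pi/4<\pi$, and on the links it follows from \eqref{eq:nicaise}. The functions solving the equation on each connection form a $q$-orthogonal complement, parametrised by $f_i=f(v_i)$. Put $X=f_1+f_2$ and $Y=f_3+f_4$. On this complement, \eqref{eq:edge} and \eqref{eq:link} give
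\begin{align*}
q(f)&=-2\sum_{i=1}^4f_i^2-2\sqrt2\,XY+(f_1-f_2)^2-\tau_mX^2+(f_3-f_4)^2-\tfrac14Y^2\\
&=-(1+\tau_m)X^2-2\sqrt2\,XY-\tfrac54Y^2.
\end{align*}
Since $\frac54(1+\tau_m)<2$, this has one negative and one positive direction, and its kernel is $\{X=Y=0\}$. So exactly one eigenvalue lies below $1$, and the eigenspace for $1$ is as stated.
\end{proof}

\subsection{The graphs $\K_m$ are not divisible}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:divisible}]
Suppose $\{\G_1,\G_2\}$ is a faithful partition of $\K_m$ with $\mu_2(\G_1),\mu_2(\G_2)\ge1$. Let $\psi=\psi_{a,b}$, with $(a,b)\ne(0,0)$, be given by Lemma~\ref{lem:double}. We record two facts.

\begin{itemize}
\item[(i)] The function $\psi$ does not vanish identically on any long edge. Hence $\psi'$ has at most one zero on each closed long edge.
\item[(ii)] If a link is cut at a point other than its ends, or is detached from the rest of $\K_m$ at an end, then $\psi$ vanishes on that link.
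\end{itemize}
To see (ii), note that such a cut creates in the link either a leaf or an image of an inner vertex incident only with parallel edges. A non-zero multiple of the odd solution violates the Kirchhoff condition there.

Each $v_i$ has degree three. We \emph{assign} it to the cluster containing at least two of its edge ends. If the third end belongs to the other cluster, it is a leaf of that cluster. By Lemma~\ref{lem:surgery}(2), we may remove pendant parts from a cluster without destroying the inequality $\mu_2\ge1$.

\smallskip
\emph{Case 1: one cluster, say $\G_2$, lies within a single connection.} This cannot be a long edge, since $\psi'$ would vanish at both ends of $\G_2$, contrary to (i). So it is a link.

Suppose $\G_1$ does not join the two ends of this link within the link. After removing pendant parts, $\G_1$ becomes $\K_m$ with the link deleted. That graph has two edges of length $3\pi/2$, once vertices of degree two are suppressed. Sine functions supported on them give $\mu_2\le4/9$, a contradiction.

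Otherwise the link is the one from $v_1$ to $v_2$, and $\G_1$ contains both outer edges and exactly $m'$ complete parallel edges, where $1\le m'<m$. After removing pendant parts, $\G_1$ becomes the graph $\K'$ obtained by deleting $m-m'$ parallel edges. On each deleted edge, $\psi_{1,0}$ is a non-zero multiple of $\sin x$. It has mean zero there, and positive $q$, because $\int_{-\delta}^\delta\cos2x\,dx>0$. Hence $\psi_{1,0}$ has mean zero on $\K'$ and $q_{\K'}(\psi_{1,0})<0$, again a contradiction.

\smallskip
In the remaining cases no cluster lies within a connection. So each component of the part of a cluster inside a connection contains an end of that connection assigned to this cluster. It follows that each cluster has at least one $v_i$ assigned to it. Moreover, a connection whose ends are assigned to the same cluster lies entirely in that cluster.

Call the other connections \emph{divided}. By (ii), $\psi$ vanishes on each divided link. A divided long edge splits into two intervals, one of which may be a point, each pendant in the cluster of the corresponding end. The division point is a leaf of at least one cluster, so it is the unique zero of $\psi'$ on that edge.

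\smallskip
\emph{Case 2: one cluster, say $\G_1$, has exactly one vertex $v$ assigned to it.} The three connections at $v$ are divided. Thus $\psi(v)=0$, and both long edges at $v$ are divided at distance $\pi/2$ from $v$. Let $w$ be the other end of the link at $v$. Remove from $\G_2$ its part of this link, which is pendant at $w$. What remains consists of the two long edges at $w$, the other link, and a pendant edge of length $\pi/4$ at each end of that link.

Take the value $y$ at $w$ and the value $z$ at both ends of the remaining link. Extend by solutions of $-f''=f$, with zero derivative at the two leaves. With $\tau\in\{\tau_1,\tau_m\}$, we get
\[
q(f)=-2(y^2+z^2)-4\sqrt2\,yz-4\tau z^2-2z^2=-2\big(y+\sqrt2\,z\big)^2-4\tau z^2 .
\]
This is negative definite in $(y,z)$, which contradicts $\mu_2\ge1$.

\smallskip
\emph{Case 3: each cluster has two vertices assigned to it.} The links cannot both be divided, since $\psi\ne0$. So $v_1,v_2$ are assigned to one cluster and $v_3,v_4$ to the other, and all four long edges are divided. After interchanging $v_3$ and $v_4$ if necessary, we have $ab\le0$.

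The restrictions of $\psi$ to $v_1v_3$ and $v_2v_4$ differ only in sign. These two edges are therefore divided at the same distance $x$ from $v_1$ and $v_2$, respectively. Let $B\ne0$ be the value of $\psi$ at the division point of $v_1v_3$. Then $a=B\cos x$ and $b=B\cos(3\pi/4-x)$. Since $ab\le0$, one of $x$ and $3\pi/4-x$ is at least $\pi/2$.

Thus one cluster has two pendant edges of equal length at least $\pi/2$, attached at different vertices. Let $u=\pm\sin(\min\{\xi,\pi/2\})$ on these two edges, with opposite signs, where $\xi$ is the distance from the point of attachment. Let $u=0$ elsewhere. Then $u$ has mean zero and $q(u)\le0$. As the cluster has $\mu_2\ge1$, the function $u$ must be an eigenfunction. But it violates the Kirchhoff condition at the points of attachment.

\smallskip
All cases are impossible. Hence $\K_m$ is not divisible for any $m\ge1$, and $\beta(\K_m)=m+2$ takes every value $\beta\ge3$.
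\end{proof}

\section{Dependence on the number of clusters}\label{sec:k}

\subsection{The exact threshold for monotonicity}

\begin{theorem}\label{thm:mono}
Let $k\ge1$ and $\beta\ge0$ be integers. The inequality
\[
\MN_{k+1}(\G)\ge\MN_k(\G)
\]
holds for every graph $\G$ of Betti number $\beta$ if and only if $\beta<3k$.
\end{theorem}

\begin{proof}
Let $\beta<3k$, and take a partition attaining $\MN_k(\G)$. By \eqref{eq:rank}, one of its clusters has Betti number at most two. That cluster is divisible by Theorem~\ref{thm:divisible}. Dividing it gives a $(k+1)$-partition whose smallest spectral gap is at least $\MN_k(\G)$.

Let $\beta\ge3k$. Take $k$ \emph{blocks}: $k-1$ copies of $\K_1$ and one copy of $\K_m$, where $m=\beta-3k+1$. Form $\G$ by identifying the midpoints of their edges $v_1v_3$ to a single point $o$. Then $\beta(\G)=\beta$, and the partition into blocks gives $\MN_k(\G)\ge1$. We show that $\MN_{k+1}(\G)<1$. If not, Theorem~\ref{thm:existence} provides a $(k+1)$-partition, which we may take to be faithful, all of whose clusters have $\mu_2\ge1$.

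Call the intersection of a cluster with a block a \emph{piece} if it has positive length. Since the blocks meet only at $o$, each piece is connected, and the rest of its cluster, if any, is attached to it at $o$. By Lemma~\ref{lem:surgery}(2), each piece has $\mu_2\ge1$. As the blocks are not divisible, each block has either one piece or at least three.

A block with one piece is an entire cluster. Otherwise, extend its eigenfunction $\psi_{1,1}$ to the rest of the cluster by the constant $\psi_{1,1}(o)\ne0$. This leaves $\int|f'|^2$ unchanged and strictly increases $\min_{c\in\mathbb R}\int(f-c)^2$. The cluster would then have $\mu_2<1$.

Let $d$ be the number of blocks with at least three pieces. There are $k+1$ clusters, so $d\ge1$. Since $o$ has degree two in each block, each of these $d$ blocks has a piece avoiding $o$, and such a piece is an entire cluster. Now count the $k-d$ undivided blocks, three clusters with pieces in the first divided block, and one cluster avoiding $o$ in each other divided block. This gives
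\[
(k-d)+3+(d-1)=k+2
\]
distinct clusters, a contradiction.
\end{proof}

\begin{remark}
The counterexamples are stable, although their analysis used a double eigenvalue. If each edge length is multiplied by a factor in $[\rho^{-1},\rho]$, then linear rescaling shows that every $\MN_k$ changes by a factor in $[\rho^{-2},\rho^2]$. So the strict inequality $\MN_{k+1}<\MN_k$ holds on an open set of edge lengths.
\end{remark}

\subsection{Monotonicity up to a universal constant}

\begin{theorem}\label{thm:third}
For every graph $\G$ and all $k'>k\ge1$ we have $\MN_{k'}(\G)>\frac13\MN_k(\G)$.
\end{theorem}

The proof extends test functions over a deleted edge, in the spirit of \cite{KMN}. The edge is selected by Foster's theorem \cite{Fos}. Give each edge $e$ the resistance $|e|$, and let $R(e)$ be the effective resistance between its endpoints. The theorem states that $\sum_eR(e)/|e|$ equals the number of vertices minus one.

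\begin{proof}
We subdivide one cluster $\HG$ of a partition attaining $\MN_k(\G)$. After scaling, $\mu_2(\HG)=1$. It suffices to find, for each $n\ge2$, an $n$-partition of $\HG$ whose clusters all have $\mu_2>\frac13$.

If some edge of $\HG$ is a bridge, cut it at $n-1$ interior points and use Lemma~\ref{lem:surgery}(2). If $\HG$ is a cycle, take $n$ equal arcs. Otherwise we may assume that all degrees are at least three, so that $\HG$ has at most $3\beta(\HG)-3$ edges. We shall cut off an interval of length at most $\pi$ so that the connected remainder $\HG'$ has $\mu_2(\HG')>\frac13$. Dividing that interval into $n-1$ parts then finishes the proof.

Suppose some edge is longer than $\pi$. Cut an interval $[0,\pi]$ out of its interior. Let $f\in H^1(\HG')$ satisfy $f(0)+f(\pi)=0$. Extend it over the interval by $f(0)\cos x+B\sin x$, with $B$ chosen so that the extension has mean zero on $\HG$. The interval contributes zero to $q$, so $q_{\HG'}(f)\ge0$. This holds on a subspace of codimension one, and hence $\mu_2(\HG')\ge1$.

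Suppose instead that all edges have length at most $\pi$. By Foster's theorem, the numbers $w_e=1-R(e)/|e|$ sum to $\beta(\HG)$. So $w_e>\frac13$ for some edge $e$, with endpoints $u$ and $v$, say. Detach $e$ at both ends. If $R'$ is the effective resistance between $u$ and $v$ in $\HG'$, then the parallel law gives $w_e=|e|/(|e|+R')$.

Let $f$ be an eigenfunction for $\mu_2(\HG')$, and extend it linearly over $e$. Since $(f(u)-f(v))^2\le R'\int_{\HG'}|f'|^2$, we obtain
\[
\int_{\HG'}f^2\le\min_{c\in\mathbb R}\int_\HG(f-c)^2\le\int_\HG|f'|^2\le\Big(1+\frac{R'}{|e|}\Big)\int_{\HG'}|f'|^2 .
\]
Thus $\mu_2(\HG')\ge w_e>\frac13$.
\end{proof}

By Theorem~\ref{thm:mono}, the best constant in Theorem~\ref{thm:third} is less than $1$. We have not determined it.

\subsection{Comparison with minimal partitions}

The min-max energy $\LN_k$ is non-decreasing once $k$ is at least four times the number of edges \cite[Proposition~4.14 and its proof]{KKLM}. Monotonicity of the rigid minimal energies can fail for small $k$ \cite{HKMP21}. Here too the Betti number gives a much smaller threshold.

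\begin{proposition}
If $\beta(\G)<2k$, then $\LN_{k+1}(\G)\ge\LN_k(\G)$.
\end{proposition}

\begin{proof}
Take any rigid $(k+1)$-partition. For two clusters $\G_i,\G_l$ whose supports meet, let $r_{il}$ be the sum of $n_x-1$ over the points $x$ lying in these two supports and in no other. There are at least $k$ such pairs, as $\G$ is connected. By \eqref{eq:rank}, the sum of the $r_{il}$ is at most $\beta(\G)+k<3k$. So $r_{il}\le2$ for some pair.

If $r_{il}\ge1$, undo the cuts at the points counted by $r_{il}$. If $r_{il}=0$, glue $\G_i$ to $\G_l$ once at a common point, which also lies in a third support. Either way we obtain a rigid $k$-partition after at most two gluings. By Lemma~\ref{lem:surgery}(1), the merged cluster has spectral gap at most
\[
\mu_4(\G_i\sqcup\G_l)\le\max\{\mu_2(\G_i),\mu_2(\G_l)\}.
\]
The other clusters are unchanged, and the claim follows.
\end{proof}

For $k=1$ this condition is sharp: three parallel edges of length $1$ have $\beta=2$ and $\LN_2=4\pi^2/9<\pi^2=\LN_1$ \cite[Example~4.1]{KKLM}. We do not know whether it is sharp for $k\ge2$.

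\end{document}
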